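\documentclass[10pt]{article}
\usepackage{a4wide}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ppair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\begin{document}

\title{Canonical form of black holes of type D\\ with aligned or non-aligned electromagnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We write the Pleba\'nski--Demia\'nski black holes with any cosmological constant, and the Ovcharenko--Podolsk\'y black holes with a non-aligned Maxwell field, as one explicit metric. Its functions are polynomial in both the coordinates and the parameters, and the horizon and the axes lie at fixed positions. In the non-aligned case the metric is factorized and has all seven geometric parameters, whereas the known factorized forms have at most six. We prove that the form is complete: every solution of the two classes with a compact horizon, including the non-twisting and extreme ones, can be transformed to it. We also prove that the parameters are unique up to four elementary symmetries, and we find their exact range. As an application, we derive the general condition for the absence of cosmic strings and classify its solutions. If the horizon is smaller than that of de~Sitter space, an expanding type~D black hole of these classes with neither strings nor a naked singularity is either Kerr--Newman--(anti-)de~Sitter or the two-center Majumdar--Papapetrou solution.
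\end{abstract}

\bigskip\noindent
PACS class: 04.20.Jb, 04.70.Bw, 04.40.Nr

\bigskip\noindent
Keywords: black holes, type D solutions, non-aligned Maxwell field, cosmological constant, canonical form, cosmic strings, naked singularities

\section{Introduction}
\label{sec:intro}

This paper gives a canonical representation of the black holes in two large classes of type~D solutions of the Einstein--Maxwell equations. In the Pleba\'nski--Demia\'nski (PD) class \cite{PD,GPbook} the Maxwell field is aligned with both principal null directions, and the cosmological constant $\Lambda$ is arbitrary. In the Ovcharenko--Podolsk\'y (OP) class \cite{OP} the field is not aligned and ${\Lambda=0}$. The latter describes black holes in an external Bertotti--Robinson field.

Podolsk\'y and Vr\'atn\'y \cite{PV21} found a compact factorized form of the PD black holes with ${\Lambda=0}$. The metric derived here covers both classes. It reads
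\begin{equation}
\dd s^2=\frac{R^2}{\Omega^2}\left(-\frac{Q}{\rho^2}\,\omega_1^2+\frac{\rho^2}{Q}\,\dd r^2+\frac{\rho^2}{P}\,\dd x^2+\frac{P}{\rho^2}\,\omega_2^2\right),
\label{metric}
\end{equation}
where ${x=\cos\theta}$, the horizon is at ${r=0}$, and
\begin{align}
\rho^2&=\chi\bar\chi\,,\qquad \chi=1+u\,r+v\,x+z\,r x\,, \label{chi}\\
\omega_1&=|1+vx|^2\,\dd t+x\,\big[2u_2+x\im(z+u\bar v)\big]\,\dd\varphi\,, \label{om1}\\
\omega_2&=|1+ur|^2\,\dd\varphi-r\,\big[2v_2+r\im(z-u\bar v)\big]\,\dd t\,, \label{om2}\\
\Omega^2&=(1-\alpha\,rx)^2+B^2\big[(1+2\alpha\sigma x)\,r^2-\Delta\,x^2\big]\,, \label{Omega}\\
P(x)&=(1-x^2)(1+a_1x+a_2x^2)\,, \label{P}\\
Q(r)&=\Delta\,\big[1+(B^2-\alpha^2)\,r^2\big]-\lambda\,r^2\,G\,. \label{Q}
\end{align}
Here ${u=u_1+\ii u_2}$, ${v=v_1+\ii v_2}$, ${B=|b|}$, ${z=\alpha+\bar b\,w}$, and
\begin{align}
\Delta(r)&=r\,\big[2\sigma+(1-B^2\sigma^2)\,r\big]\,, & a_1&=2\alpha\sigma+4\lambda v_1\,,\nonumber\\
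G(r)&=6+|v|^2+4(u_1+\alpha v_1)\,r+|u|^2r^2\,, & a_2&=B^2\sigma^2+\lambda|v|^2\,. \label{aux}
\end{align}
The constants $R,\sigma,\alpha,\lambda$ are real and $u,v,w,b$ are complex. They describe
\begin{align*}
R \quad.....\quad & \hbox{size of the horizon}\,,\\
\sigma \quad.....\quad & \hbox{surface gravity}\,,\\
\alpha \quad.....\quad & \hbox{acceleration}\,,\\
v \quad.....\quad & \hbox{north--south asymmetry ($v_1$) and rotation ($v_2$)}\,,\\
u \quad.....\quad & \hbox{expansion ($u_1$) and NUT-like twist ($u_2$)}\,,\\
w \quad.....\quad & \hbox{electric and magnetic charge parameters}\,,\\
b \quad.....\quad & \hbox{external electric and magnetic field}\,,\\
\lambda \quad.....\quad & \hbox{cosmological constant, } \lambda=\tfrac13\Lambda R^2\,.
\end{align*}
They satisfy ${\lambda\,b=0}$ and two relations which are linear in $u$ and $\alpha$,
\begin{align}
&\re z=\re(u\bar v)\,, \label{con1}\\
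&|w|^2+|v|^2+B^2\sigma^2+2\sigma(u_1-\alpha v_1)+\lambda\,(3+|v|^2-4v_1^2)=1\,. \label{con2}
\end{align}
These are solved in Sec.~\ref{sec:free}. The admissible range is
\begin{equation}
R>0\,,\qquad v\notin(-\infty,-1]\cup[1,\infty)\,,\qquad
|a_1|<\begin{cases}1+a_2 & \hbox{for } a_2\le1\,,\\ 2\sqrt{a_2} & \hbox{for } a_2>1\,.\end{cases}
\label{range}
\end{equation}
The electromagnetic potential is ${\bA=R\,\re\LL[H]}$, where
\begin{align}
\LL[H]&\equiv\frac{\bar\chi}{\chi}\left[\Big(\frac{H}{\bar\chi}\Big)_{\!,r}\,\omega_2-\ii\,\Big(\frac{H}{\bar\chi}\Big)_{\!,x}\,\omega_1\right], \label{L}\\
H&=w\,rx+(\Omega-1+\alpha\,rx)/\,\bar b\,. \label{H}
\end{align}
The last term of \eqref{H} is of order $b$ near the horizon. For ${b=0}$ it is omitted, and ${\Omega=1-\alpha rx}$.

We denote by $\FF$ the family formed by the PD and OP classes together with their degenerate cases, such as the non-twisting ones. It is defined in Sec.~\ref{sec:cov}. As in the works cited above, the term \emph{black hole} is used in a local sense. It means a member of $\FF$ with a chosen compact Killing horizon extending between two axes, which may carry strings. Inner and cosmological horizons are allowed, so a spacetime with several compact horizons is counted once for each of them. We prove the following statements.

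\begin{itemize}
\item[(I)] \emph{Existence and completeness. For all admissible constants, \eqref{metric}--\eqref{H} is a black hole solving the Einstein--Maxwell equations. Every black hole of $\FF$ can be transformed to this form.}

\item[(II)] \emph{Uniqueness. Consider two such metrics which are not conformally flat. An isometry of neighborhoods of their horizons, mapping horizon onto horizon and preserving the span of $\partial_t,\partial_\varphi$, exists if and only if their constants are related by a composition of}
\begin{equation}
\begin{aligned}
(u,\alpha,b,\sigma)&\to(u/s,\,\alpha/s,\,b/s,\,s\,\sigma)\,,\quad & (v,\alpha,w)&\to(-v,-\alpha,-w)\,,\\
(u,v,w,b)&\to(\bar u,\bar v,\bar w,\bar b)\,, & (w,b)&\to e^{\ii\gamma}(w,b)\,,
\end{aligned}
\label{sym}
\end{equation}
\emph{with real ${s\ne0}$ and $\gamma$. Here $t$ and $\varphi$ are taken without periodic identifications.}

\item[(III)] \emph{Black holes without strings. Suppose that both axes are regular, that the metric is expanding and not conformally flat, and that the horizon area satisfies ${\Lambda{\cal A}<12\pi}$. Then the solution is Kerr--Newman--(anti-)de~Sitter, or it is the two-center Majumdar--Papapetrou solution \eqref{MP}, or it has a curvature singularity which no horizon separates from the stationary region adjacent to the black hole.}
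\end{itemize}

To see what is gained, let us recall the existing forms. The metric of \cite{PV21} simplifies that of Griffiths and Podolsk\'y \cite{GP06}, and it was extended to ${\Lambda\ne0}$ in \cite{PV23}. The metric of Astorino \cite{Astorino} and its compact version A$^+$ \cite{OPA1,OPA2} also display the accelerating NUT black holes. For ${\Lambda\ne0}$, however, both the axes and the horizons of the A$^+$ metric are roots of unfactorized quartics. None of these forms includes the external field.

For the OP class, Furugori and Tomizawa \cite{FT} showed that the black holes have eight parameters. One of them is a duality angle, and seven enter the metric. Their general form involves a normalization condition of the fourth degree with four branches, and they left the admissible range of the parameters open. Explicit factorized metrics have since been found for two subfamilies. That of Hong \cite{Hong} has six metric parameters, and that of Astorino, Di~Pinto, Ovcharenko, Podolsk\'y and Vigan\`o \cite{ADOPV} has five. The metric \eqref{metric} has all seven and no branches. To our knowledge, statements like (I) and (II), with the exact range \eqref{range}, have not been proved for any of the earlier forms.

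Several of our tools are known. M\"obius transformations were used to simplify the $C$-metric by Hong and Teo \cite{HongTeo}, and roots were taken as parameters for ${\Lambda\ne0}$ by Chen, Lim and Teo \cite{CLT}. The description by binary forms is modeled on ambitoric geometry \cite{ACG}. Hong \cite{Hong} wrote the OP quartics as discriminants and the potential as \eqref{L}, and reached degenerate cases by continuity. Our $x$ is the area coordinate of axisymmetric horizons \cite{AEPV}, which also underlies the classification of vacuum type~D isolated horizons \cite{DLO}. The new step is to fix the whole coordinate freedom of the spacetime on the horizon. This is always possible, and it replaces the algebraic normalization condition by linear relations.

\section{Derivation of the canonical metric}
\label{sec:derivation}

\subsection{Covariant form of the two classes}
\label{sec:cov}

We take two results from the literature. Both concern the metric \eqref{metric} with ${R=1}$ and the potential ${\bA=\re\LL[H]}$, in the \emph{normal form}
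\begin{equation}
(r,x)=(q,p)\,,\qquad \chi=q+\ii p\,,\qquad \omega_1=\dd\eta-p^2\dd\psi\,,\qquad \omega_2=\dd\eta+q^2\dd\psi\,.
\label{normal}
\end{equation}
In this case ${\LL[H]=(H_{,q}\,\omega_2-\ii H_{,p}\,\omega_1)/\chi-H\,\dd\psi}$.

The \emph{PD solution} \cite{PD,GPbook} has ${\Omega=1-\alpha'pq}$, ${H=(e+\ii g)\,q}$, and
\begin{equation}
\begin{aligned}
P&=k'+2n'p-\epsilon'p^2+2\alpha'm'p^3-\big[\alpha'^2(k'+e^2+g^2)+\tfrac13\Lambda\big]p^4\,,\\
Q&=k'+e^2+g^2-2m'q+\epsilon'q^2-2\alpha'n'q^3-\big(\alpha'^2k'+\tfrac13\Lambda\big)q^4\,,
\end{aligned}
\label{PD}
\end{equation}
with arbitrary real constants. The \emph{OP solution} has ${\Lambda=0}$ and ${\Omega^2=N\equiv\sum_{i,j=0}^2c_{ij}\,p^iq^j}$, where the real constants $c_{ij}$ are restricted only by ${c_{20}+c_{02}=0}$. Its remaining functions are
\begin{equation}
4B^2P=2NN_{,rr}-N_{,r}^2\,,\qquad 4B^2Q=N_{,x}^2-2NN_{,xx}\,,\qquad H=\Omega/\,\bar b\,,
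\label{disc}
\end{equation}
with any complex ${b\ne0}$. This is the solution of \cite{OP} as written in Eqs.~(26)--(30) of \cite{ADOPV}, with ${b=2c'}$. In both solutions ${\im\LL[H]}$ is, up to sign, a potential of the dual field.

To free these results from the coordinates \eqref{normal}, we use the classical invariants of binary forms. For bilinear polynomials ${f=\sum f_{ij}r^ix^j}$, for biquadratic polynomials, and for quartics ${P=\sum P_ix^i}$, they are
\begin{align}
\pair{f}{h}&=f_{00}h_{11}+f_{11}h_{00}-f_{10}h_{01}-f_{01}h_{10}\,,\qquad \det f=\tfrac12\pair{f}{f}\,,\nonumber\\
\ppair{N}{M}&={\textstyle\sum_{i,j}}\,\epsilon_i\epsilon_j\,N_{ij}M_{2-i,2-j}\,,\qquad(\epsilon_0,\epsilon_1,\epsilon_2)=(1,-\tfrac12,1)\,,\\
(P,W)&=P_0W_4-\tfrac14P_1W_3+\tfrac16P_2W_2-\tfrac14P_3W_1+P_4W_0\,.\nonumber
\end{align}
Let ${\chi\ne0}$ be a complex bilinear polynomial with ${\pair{\chi}{\bar\chi}=0}$, and put ${\rho^2=\chi\bar\chi}$. Let $\omega_1(x)$ and $\omega_2(r)$ be combinations of $\dd t$ and $\dd\varphi$ with at most quadratic coefficients, such that
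\begin{equation}
\omega_1\wedge\omega_2=\rho^2\,\varepsilon\,,\qquad
\omega_1\wedge\omega_1'=2\im(\bar\chi\chi_{,r})\,\varepsilon\,,\qquad
\omega_2\wedge\omega_2'=2\im(\bar\chi\chi_{,x})\,\varepsilon
\label{frame}
\end{equation}
for a constant nonzero multiple $\varepsilon$ of ${\dd t\wedge\dd\varphi}$. \emph{The family $\FF$ consists of the metrics \eqref{metric} with ${R=1}$ and the potentials $\re\LL[H]$ built from such data, of either of two kinds:}
\begin{itemize}
\item \emph{aligned}: $\Omega$ is real and bilinear with ${\pair{\Omega}{\chi}=0}$, $H$ is complex and bilinear, $P$ and $Q$ are at most quartic, and the field equations hold;
\item \emph{non-aligned}: ${\Lambda=0}$, ${\Omega^2=N}$ is biquadratic with ${\ppair{N}{\rho^2}=0}$, and $P,Q,H$ are given by \eqref{disc}.
\end{itemize}
The normal form satisfies \eqref{frame} and gives ${\ppair{N}{\rho^2}=c_{20}+c_{02}}$, so $\FF$ contains both classes. It also contains the metrics of \cite{GP06,PV21}, for which ${\chi=r+\ii(l+ax)}$, including the case ${a=0}$. The A$^+$ metric has ${\chi=r+\alpha(l^2-a^2)x+\ii\,[\,l+ax+\alpha r(a+lx)]}$ in its own notation.

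The definition of $\FF$, the metric and the potential are all invariant under the following operations.
\begin{itemize}
\item[(a)] A M\"obius transformation ${r\to(s_1r+s_2)/(s_3r+s_4)}$ of unit determinant, after which each object is multiplied by ${(s_3r+s_4)^j}$. Here ${j=1}$ for $\chi,\Omega,H$, ${j=2}$ for $\omega_2$, ${j=4}$ for $Q$, and ${j=0}$ for $\omega_1,P$. We also allow ${r\to-r}$ with ${\omega_2\to-\omega_2}$. The same applies to $x$, with $\omega_1,P$ and $\omega_2,Q$ interchanged.
\item[(b)] ${(\chi,\Omega,\omega_i,H,b)\to(s\chi,\,|s|\Omega,\,|s|^2\omega_i,\,H/\bar s,\,|s|s\,b)}$ with complex ${s\ne0}$.
\item[(c)] ${(\Omega,P,Q,\omega_i,H,b)\to(\Omega/s,\,s^2P,\,s^2Q,\,\omega_i/s^2,\,s^2H,\,b/s^3)}$ with real ${s\ne0}$.
\end{itemize}
In view of (a), we regard $r$ and $x$ as points of projective lines, on which $\infty$ is an ordinary value. The factor $R$ in \eqref{metric} is restored by the usual scaling of the metric, the potential and $\Lambda$ by $R^2$, $R$ and $R^{-2}$, which preserves $\FF$.

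We need three facts about these data.

First, \emph{$\chi$ determines $\omega_1$ and $\omega_2$ up to a linear change of $t,\varphi$}. Move the origin to a point where ${\chi\ne0}$ and use (b) to set ${\chi(0,0)=1}$. Then $\chi$ has the form \eqref{chi} with some complex $u,v,z$, and ${\pair{\chi}{\bar\chi}=0}$ is the relation \eqref{con1}. Choose $t,\varphi$ so that ${\omega_1(0)=\dd t}$ and ${\omega_2(0)=\dd\varphi}$. The first equation \eqref{frame} at ${r=0}$ fixes the $\dd t$ component of $\omega_1$. The second is a first-order differential equation for its $\dd\varphi$ component, with zero initial value. The result is \eqref{om1}, and \eqref{om2} follows in the same way. Conversely, \eqref{om1} and \eqref{om2} satisfy \eqref{frame} whenever \eqref{con1} holds. This follows from the identities
\begin{align*}
&\rho^2-|1+ur|^2|1+vx|^2=rx\,\big[2v_2+r\im(z-u\bar v)\big]\big[2u_2+x\im(z+u\bar v)\big]\,,\\
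&v_1\im(z+u\bar v)-u_2|v|^2=\im(z\bar v)\,,
\end{align*}
and from the second one with $u$ and $v$ interchanged.

Second, \emph{if ${\det\chi\ne0}$, the data can be brought to the normal form}. Choose the phase of $\chi$ so that $\det\chi$ is imaginary. Together with ${\pair{\chi}{\bar\chi}=0}$ this gives ${\det\re\chi=\det\im\chi=0}$. Hence ${\chi=\ell_1(r)\,m_1(x)+\ii\,\ell_2(r)\,m_2(x)}$ with real linear factors, and each pair $\ell_1,\ell_2$ and $m_1,m_2$ is independent. Taking ${q=\ell_1/\ell_2}$, ${p=m_2/m_1}$ and applying (a), (b), we get ${\chi=q+\ii p}$. The first fact then gives \eqref{normal}.

Third, \emph{data with ${\det\chi=z-uv=0}$ are limits of data with ${\det\chi\ne0}$}. It is enough to vary $\im z$, which does not enter \eqref{con1}.

These facts transfer results from the normal form to the whole family. For a bilinear $f$ put
\begin{equation}
S[f]\equiv f^5\big[(Q/f^3)_{,rr}+(P/f^3)_{,xx}\big]\,.
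\end{equation}
The only nonzero Weyl scalar, and the Ricci scalar in the case of bilinear $\Omega$, are
\begin{equation}
\Psi_2=\frac{\Omega^2\,S[\chi]}{12\,\chi^3\bar\chi}\,,\qquad {\cal R}=-\frac{S[\Omega]}{\rho^2}\,.
\label{curv}
\end{equation}
In the normal form the first formula is Eq.~(14) of \cite{OP}. The second is the conformal transform of the scalar curvature ${-(Q''+P'')/\rho^2}$ of the metric with ${\Omega=1}$. Both are invariant under (a)--(c), so they hold in general by continuity. The principal null directions span the plane ${\dd x=\omega_2=0}$.

Similarly, \emph{a bilinear $H$ with ${\pair{H}{\chi}=0}$ is a pure gauge}. In the normal form such an $H$ is a combination of $1$, $pq$ and $\bar\chi$, for which $\LL$ equals $-\dd\psi$, $-\ii\,\dd\eta$ and $0$. When $\chi$ is perturbed to $\chi_\epsilon$, the condition is kept by ${H_\epsilon=H-\pair{H}{\chi_\epsilon}\,rx}$. Finally, \emph{all non-aligned data solve the field equations}, because they are limits of OP solutions with ${N_\epsilon=N-\ppair{N}{\rho_\epsilon^2}\,r^2x^2}$.

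\subsection{Fixing the coordinates on the horizon}
\label{sec:gauge}

By a \emph{compact horizon} we mean a root $r_h$ of $Q$ together with a closed interval $I$ of the projective $x$-line, with the following properties. The endpoints of $I$ are two distinct simple roots of $P$, the function $P$ is positive between them, and ${\Omega^2>0}$, ${\chi\ne0}$ on ${\{r_h\}\times I}$.

The metric extends regularly across such a horizon. Writing ${\omega_2=\omega_{2t}\dd t+\omega_{2\varphi}\dd\varphi}$, introduce ${\dd\tilde t=\dd t+\omega_{2\varphi}\dd r/Q}$ and ${\dd\tilde\varphi=\dd\varphi-\omega_{2t}\dd r/Q}$. Then $\omega_2$ keeps its form, and the first two terms in the bracket of \eqref{metric} become ${-Q\rho^{-2}\tilde\omega_1^2+2\,\tilde\omega_1\dd r}$.

The key observation is that \emph{on the horizon $\Omega^2$ is the square of a linear function of $x$}. In the aligned case this holds by definition. In the non-aligned case, \eqref{disc} says that $4B^2Q$ is the discriminant of the quadratic ${x\mapsto N(r,x)}$, and it vanishes at $r_h$. The zero of this linear function lies outside $I$. The horizon thus marks three distinct points on the $x$-line, which is exactly the number needed to fix a M\"obius transformation.

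In the first step we send the endpoints of $I$ to ${x=\pm1}$ and the third point to ${x=\infty}$, and we move $r_h$ to ${r=0}$. Then ${I=[-1,1]}$ and $\Omega(0,x)$ is constant.

In the second step we use (b) and (c) to set ${\chi(0,0)=1}$ and ${P(0)=1}$. We then extract the scale $R$ so that ${\Omega(0,x)=1}$.

In the third step we apply ${r\to r/(1+s\,r)}$. This preserves the previous conditions and adds $s$ to $\Omega_{,r}(0,0)$, so we can set ${\Omega_{,r}(0,0)=0}$.

Now $\chi$, $\omega_1$, $\omega_2$ are given by \eqref{chi}--\eqref{om2} with \eqref{con1}, and $P$ has the form \eqref{P} with some $a_1,a_2$. The conditions for a compact horizon reduce to ${1+vx\ne0}$ and ${1+a_1x+a_2x^2>0}$ on ${[-1,1]}$. These are equivalent to \eqref{range}. Indeed, for ${a_2>1}$ the product of the two roots lies in $(0,1)$, so the roots must be non-real. For ${a_2\le1}$, positivity at ${x=\pm1}$ is sufficient, since it gives ${|a_2|\le1}$ and so excludes two roots in $(-1,1)$.

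\subsection{The non-aligned case}

After the three steps, ${N=1+2n_1(x)\,r+n_2(x)\,r^2}$ with quadratic $n_1,n_2$ and ${n_1(0)=0}$. We define $\alpha$, $\sigma$ and $w$ by
\begin{equation}
n_1=-\alpha\,x-B^2\sigma\,x^2\,,\qquad z=\alpha+\bar b\,w\,.
\end{equation}
The first equation \eqref{disc} reads ${B^2P=n_2-n_1^2}$. Its terms $x^3$ and $x^4$ give ${a_1=2\alpha\sigma}$ and ${a_2=B^2\sigma^2}$, and the other terms determine $n_2$. Therefore
\begin{align}
N&=(1-\alpha\,rx-B^2\sigma\,rx^2)^2+B^2r^2P \label{Npos}\\
&=1+B^2r^2-2\alpha r\,(1-B^2\sigma r)\,x+(\alpha^2r^2-B^2\Delta)\,x^2\,,\nonumber
\end{align}
which is \eqref{Omega}. The second equation \eqref{disc} gives
\begin{equation}
B^2Q=\alpha^2r^2(1-B^2\sigma r)^2-(1+B^2r^2)(\alpha^2r^2-B^2\Delta)=B^2\Delta\,\big[1+(B^2-\alpha^2)r^2\big]\,,
\end{equation}
which is \eqref{Q} with ${\lambda=0}$. By \eqref{con1}, the coefficient of $rx$ in $\rho^2$ is $4\re z$, so that
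\begin{align}
\ppair{N}{\rho^2}&=|z|^2-2\alpha\re z+2B^2\sigma u_1+B^2|v|^2-2\alpha B^2\sigma v_1+\alpha^2-B^2+B^4\sigma^2\nonumber\\
&=B^2\big[\,|w|^2+|v|^2+B^2\sigma^2+2\sigma(u_1-\alpha v_1)-1\big]\,.
\end{align}
The condition ${\ppair{N}{\rho^2}=0}$ is thus \eqref{con2}. The function \eqref{H} differs from $\Omega/\bar b$ by a multiple of ${1-z\,rx}$. This is a pure gauge because ${\pair{1-z\,rx}{\chi}=0}$.

Read in the opposite direction, the same calculation shows that any constants with ${b\ne0}$ which obey \eqref{con1} and \eqref{con2} define non-aligned data. This proves (I) in the non-aligned case.

\subsection{The aligned case}

Here the three steps give ${\Omega=1-\alpha rx}$, and ${\pair{\Omega}{\chi}=0}$ means ${z=\alpha}$. Up to a gauge, ${H=w\,rx}$ with ${w=\pair{H}{\chi}}$. Writing ${y=\alpha rx}$ and using \eqref{con1}, we find
\begin{align*}
S[\Omega]&=12(P_4+\alpha^2Q_0)\,x^2+12(Q_4+\alpha^2P_0)\,r^2+2(Q_2+P_2)(1+4y+y^2)\\
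&\quad+6(1+y)\big[(P_3+\alpha Q_1)\,x+(Q_3+\alpha P_1)\,r\big]\,,\\
\rho^2&=|v|^2x^2+|u|^2r^2+(1+4y+y^2)+2(1+y)(v_1x+u_1r)\,.
\end{align*}
By \eqref{curv}, the trace of the field equations is ${S[\Omega]=-12\lambda\rho^2}$. It is equivalent to
\begin{equation}
\begin{gathered}
P_4+\alpha^2Q_0=-\lambda|v|^2\,,\qquad Q_4+\alpha^2P_0=-\lambda|u|^2\,,\qquad Q_2+P_2=-6\lambda\,,\\
P_3+\alpha Q_1=-4\lambda v_1\,,\qquad Q_3+\alpha P_1=-4\lambda u_1\,.
\end{gathered}
\end{equation}
With ${Q_0=0}$, ${Q_1\equiv2\sigma}$ and \eqref{P}, the only solution is \eqref{Q}, \eqref{aux} with ${B=0}$.

It remains to fix the charge. Assume first that ${\alpha\ne0}$ and ${\det\chi\ne0}$, and pass to the normal form. There $\Omega$ is a combination of $1$ and $pq$ with ${\det\Omega\ne0}$, so it can be scaled to ${1-\alpha'pq}$. The above expression for $S[\Omega]$ shows that the trace equation gives the quartics \eqref{PD}, with ${Q_0-P_0}$ in place of ${e^2+g^2}$. We therefore have a PD solution provided ${Q_0-P_0=|\pair{H}{\chi}|^2}$. This condition has the invariant form
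\begin{equation}
(\det\Omega)^2\,|\pair{H}{\chi}|^2+(P,K\bar K)+\tfrac13\Lambda\,|\det\chi|^2=0\,,\qquad K(x)\equiv\Omega\chi_{,r}-\Omega_{,r}\chi\,.
\label{charge}
\end{equation}
Indeed, in the normal form ${K=1+\ii\alpha'p^2}$, and ${(P,K\bar K)=\alpha'^2P_0+P_4=\alpha'^2(P_0-Q_0)-\frac13\Lambda}$. In the horizon coordinates (with ${R=1}$) we have ${K=u+2\alpha x+\alpha vx^2}$, and
\begin{align*}
(P,K\bar K)&=\alpha^2\big(|v|^2-a_1v_1+a_2-1\big)+\alpha\,a_1u_1-a_2|u|^2\,,\\
|\det\chi|^2&=3\alpha^2-4\alpha\,u_1v_1+|u|^2|v|^2\,.
\end{align*}
After substituting \eqref{aux}, equation \eqref{charge} becomes \eqref{con2} multiplied by $\alpha^2$.

We now remove the two assumptions. Write \eqref{con2} as ${|w|^2=Z}$, where $Z$ is a polynomial in the six free real constants $u_1,u_2,v_1,v_2,\sigma,\lambda$. Consider the nonempty open set on which ${Z>0}$ and ${\alpha\det\chi\ne0}$. There we have a solution for every phase of $w$. Hence, on this set:
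\begin{itemize}
\item the real and imaginary parts of $\dd\LL[rx]$ solve the Maxwell equations;
\item the stress tensor of $\re(w\,\dd\LL[rx])$ is $|w|^2T_{ab}$, with $T_{ab}$ independent of $w$;
\item the Einstein tensor satisfies ${G_{ab}+\Lambda g_{ab}=8\pi Z\,T_{ab}}$.
\end{itemize}
These identities are rational in the coordinates and in the six constants, so they hold for all values. Also ${T_{ab}\not\equiv0}$, because ${\LL[rx]=x\,\dd\varphi/(1+vx)}$ on ${r=0}$. The field equations therefore hold if and only if ${|w|^2=Z}$. This completes the proof of (I).

\subsection{Free parameters}
\label{sec:free}

To solve \eqref{con1} and \eqref{con2}, we introduce
\begin{equation}
n\equiv\im(z\bar v)-u_2\,,\qquad \beta\equiv\sigma b\,,\qquad
2\mu\equiv1-|v|^2-|w|^2-|\beta|^2-\lambda\,(3+|v|^2-4v_1^2)\,.
\label{n}
\end{equation}
In Sec.~\ref{sec:strings} we show that $n$ is the true NUT parameter. Relation \eqref{con2}, and relation \eqref{con1} multiplied by~$\sigma$, become
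\begin{align}
\sigma u_1&=\mu+\sigma\alpha\,v_1\,, \label{solveu}\\
(1-\re v^2)\,\sigma\alpha&=\mu\,v_1-\re\big[\bar\beta w\,(1+\ii v_2\bar v)\big]-\sigma n\,v_2\,. \label{solvealpha}
\end{align}
For a non-degenerate horizon we can scale $\sigma$ to $1$. If ${\re v^2\ne1}$, and in particular if ${|v|<1}$, then $\alpha$ and $u$ are rational functions of the remaining constants. The free parameters are $R,n,v,w,b$ in the non-aligned case, which makes eight real numbers, and $R,n,v,w,\lambda$ in the aligned case, which makes seven. The formulas stay regular when any of $n,v,w,b,\lambda$ is set to zero.

\subsection{Uniqueness of the parameters}

The first three maps \eqref{sym} are induced by ${(r,t)\to(s\,r,\,t/s)}$, by ${(x,t)\to(-x,-t)}$, and by ${t\to-t}$. The fourth is a duality rotation, which leaves the metric unchanged. This proves one direction of (II).

For the converse, consider an isometry as in (II), and mark the second solution by tildes. Since ${\Psi_2\ne0}$ on a dense set, the isometry preserves the plane of the principal null directions. The coordinate $x$ is constant along this plane and along the Killing orbits. The coordinate $r$ is constant along the orthogonal plane and along the orbits. Hence ${\tilde x=\tilde x(x)}$ and ${\tilde r=\tilde r(r)}$.

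The area form of the horizon is ${R^2\dd x\wedge\dd\varphi}$. Its contraction with any combination of $\partial_t$ and $\partial_\varphi$ is a constant multiple of $\dd x$. Thus $\tilde x$ is an affine function of $x$ which maps $(-1,1)$ onto itself. After a reflection, ${\tilde x=x}$.

Next we compare the metrics ${R^2\rho^2\Omega^{-2}(\dd r^2/Q+\dd x^2/P)}$ on the space of orbits. With ${f=\dd\tilde r/\dd r}$, the ratio of the two components gives ${\tilde P/P=\tilde Q/(f^2Q)}$. Both sides must be constant, and ${P(0)=\tilde P(0)=1}$. So ${\tilde P=P}$ and ${\tilde Q=f^2Q}$, and evaluation at ${r=x=0}$ gives ${\tilde R=R}$. The determinant ${-R^4PQ/\Omega^4}$ of the Killing block is preserved up to a constant factor. It follows that
\begin{equation}
\tilde\Omega^2=\frac{f}{f(0)}\,\Omega^2\,,\qquad \tilde\rho^2=\frac{f}{f(0)}\,\rho^2\,.
\label{compare}
\end{equation}

For each fixed $x$, the map ${r\to\tilde r}$ therefore takes the quadratic vector fields ${\xi\,\partial_r}$, with ${\xi=\Omega^2}$ or ${\xi=\rho^2}$, to quadratic vector fields. If $\Sigma$ denotes its Schwarzian derivative, then
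\begin{equation}
f^2\,\frac{\dd^3(f\xi)}{\dd\tilde r^3}=\xi'''+2\Sigma\,\xi'+\Sigma'\xi\,,
\end{equation}
so $\Sigma\,\xi^2$ is independent of $r$ for every such $\xi$. If two of these quadratics are not proportional, then ${\Sigma=0}$ and ${\tilde r=s\,r/(1+c\,r)}$. At ${x=0}$, the first equation \eqref{compare} reads ${(1+cr)^2+\tilde B^2s^2r^2=1+B^2r^2}$, so ${c=0}$. The first map \eqref{sym} then makes ${\tilde r=r}$. The functions $\Omega^2$, $\rho^2$ and $Q$ of the two solutions now coincide, and so do $\alpha$, $B$ and $\sigma$.

If all the quadratics are proportional, then $\Omega$ does not depend on $x$. This forces ${\alpha=B=0}$, and then ${u=0}$. The same holds for the second solution. In this case ${\rho^2=|1+vx|^2}$, so ${\tilde\rho^2=\rho^2}$ by \eqref{compare}. Since ${\tilde\sigma=f(0)\,\sigma}$, a rescaling again makes $\sigma$ agree.

In both cases $\lambda$ is fixed by the Ricci scalar. Unique factorization of ${\rho^2=\chi\bar\chi}$ gives ${\tilde\chi=\chi}$ or ${\tilde\chi=\bar\chi}$. This remains true when ${\chi=(1+ur)(1+vx)}$, because \eqref{con1} then gives ${u_2v_2=0}$. Hence $u$, $v$ and ${\bar bw=z-\alpha}$ agree after a possible conjugation, and \eqref{con2} determines $|w|$. The pair $(w,b)$ is thus fixed up to a common phase, and (II) is proved.

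\section{Main subclasses}
\label{sec:sub}

\subsection{Kerr--Newman--NUT--(anti-)de Sitter black holes (${\alpha=0=b}$)}

For ${u\ne0}$ we can scale $r$ so that
\begin{equation}
u=\frac{1}{r_++\ii\,l}\,,\qquad v=\frac{\ii\,a}{r_++\ii\,l}\,,\qquad R^2=r_+^2+l^2\,,\qquad R^2|w|^2=e^2+g^2\,,
\label{KN}
\end{equation}
with real $r_+,l,a$. In terms of ${\hat r=r_++r}$ we obtain ${\Omega=1}$, ${R^2\rho^2=\hat r^2+(l+ax)^2}$, and
\begin{align*}
P&=(1-x^2)\big(1+\tfrac43\Lambda\,al\,x+\tfrac13\Lambda\,a^2x^2\big)\,,\\
Q&=\hat r^2-2m\hat r+a^2-l^2+e^2+g^2-\tfrac13\Lambda\big[\hat r^4+(a^2+6l^2)\,\hat r^2+3l^2(a^2-l^2)\big]\,,
\end{align*}
where $m$ is fixed by ${Q'=2\sigma}$ at ${\hat r=r_+}$. This is the standard Boyer--Lindquist-type form \cite{GPbook}, in a frame rotating with the horizon. Here ${n=l/R^2}$.

For ${u=0=b}$, relation \eqref{con1} gives ${\alpha=0}$, and neither $\Omega$ nor $\chi$ depends on $r$. These are the \emph{non-expanding} solutions, such as the Nariai and near-horizon geometries. We call all other solutions expanding.

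\subsection{Pleba\'nski--Demia\'nski black holes (${b=0}$: no external field)}

In this case ${\alpha=\re(u\bar v)}$, and \eqref{con2} gives the charge. By (I), the subclass includes the accelerating NUT black holes of \cite{Astorino,OPA1,OPA2}, now with the axes at ${x=\pm1}$ for every $\Lambda$. For real $u$ and $v$ it is static. The coordinates ${\hat r=r/(1+ur)}$ and ${\hat x=x/(1+vx)}$ then give ${\chi=1}$ and ${\Omega=1-u\hat r-v\hat x}$, which for ${uv\ne0}$ is the usual form of the charged $C$-metric with $\Lambda$.

The subclass also contains horizons which do not fit in one Griffiths--Podolsk\'y chart. An admissible vacuum example is ${u=v=\ii\sqrt2}$, ${\alpha=2}$, ${\lambda=-\frac15}$, ${|\sigma|<\frac3{20}}$. The twist of its principal null directions is proportional to ${\im(\bar\chi\chi_{,r})=\sqrt2\,(1-2x^2)}$, so it changes sign twice between the poles. In the coordinates of \cite{GP06,PV21,PV23} the twist is proportional to ${l+a\cos\theta}$, which changes sign at most once.

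\subsection{Black holes in an external field (${b\ne0}$)}

Now ${\lambda=0}$, and both quartics are products of quadratics. By (II), the metric has seven essential parameters. Generically they can be taken as
\begin{equation}
R\,,\quad n\,,\quad v_1\,,\quad v_2\,,\quad |w|\,,\quad B\,,\quad \arg(\bar b\,w)\,,
\end{equation}
with ${\sigma=1}$. The last one controls the angle between the charge and the external field in the electric--magnetic plane. The metrics of \cite{Hong,ADOPV} have no independent parameter for this angle. The simplest member has ${v=w=\alpha=0}$ and ${2\sigma u=1-B^2\sigma^2}$. It is the Schwarzschild black hole in the Bertotti--Robinson universe, cf.~\cite{AG,ADOPV}.

\section{Extreme black holes}
\label{sec:extreme}

The horizon is degenerate if and only if ${\sigma=0}$, and no limit is needed to reach this case. For any $\sigma$, the metric and the complex potential induced on the horizon are
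\begin{equation}
\dd s_h^2=R^2\left(\frac{|1+vx|^2}{P}\,\dd x^2+\frac{P}{|1+vx|^2}\,\dd\varphi^2\right),\qquad
R\,\LL[H]=R\,\frac{x\,(w-\beta x)}{1+vx}\,\dd\varphi\,.
\label{horizon}
\end{equation}
The second formula follows from ${H=rx\,(w-\beta x)+O(r^2)}$.

For ${\sigma=0}$, the constants $b$, $\alpha$ and $u$ drop out of both \eqref{horizon} and \eqref{con2}. Thus \emph{the geometry and the flux distribution of an extreme horizon are always those of a non-accelerating aligned solution}. For ${\Lambda=0}$ we have simply ${P=1-x^2}$ and ${|v|^2+|w|^2=1}$. If ${w=0}$, no flux crosses any part of the horizon. This extends the Meissner effect found in \cite{Hong,ADOPV} to the whole family.

\section{Physical discussion of the canonical metric}
\label{sec:phys}

\subsection{Position of the horizons}
\label{sec:horizons}

For ${\Lambda=0}$, the roots of \eqref{Q} are
\begin{equation}
r_b^+=0\,,\qquad r_b^-=-\frac{2\sigma}{1-B^2\sigma^2}\,,\qquad r_a^\pm=\pm\frac{1}{\sqrt{\alpha^2-B^2}}\,.
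\end{equation}
The two acceleration horizons $r_a^\pm$ are real and distinct for ${|\alpha|>B}$. In that case \eqref{range} gives ${2|\alpha\sigma|<1+B^2\sigma^2}$, which is equivalent to ${|r_b^-|<r_a^+}$. \emph{The two horizons $r_b^\pm$ therefore always lie between the acceleration horizons.}

For ${|\alpha|<B}$, the only real roots of $Q$ on the projective line are those of $\Delta$. \emph{The set ${Q>0}$ is then a single interval, and it ends on the horizon ${r=0}$.} This interval may pass through ${r=\infty}$, which is not a boundary of the spacetime. Indeed, by \eqref{Npos} both $\Omega^2$ and its leading coefficient in $r$ are positive for ${|x|<1}$. The transformation ${r\to-1/r}$ of type (a) thus continues the metric and the potential $\re\LL[\Omega/\bar b\,]$ analytically.

For ${\Lambda\ne0}$, suppose that there is a second compact horizon at ${r_-\ne0}$, so that ${|\alpha r_-|<1}$. Since $Q$ is linear in $\sigma$, we can follow the idea of \cite{CLT} and use $r_-$ as a parameter instead. With ${G_-\equiv G(r_-)}$,
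\begin{align}
2\sigma&=-r_-+\frac{\lambda\,r_-G_-}{1-\alpha^2r_-^2}\,,\\
Q&=r\,(r-r_-)\left[1-\alpha^2r^2-\lambda\,\frac{r\,G(r)-r_-G_-}{r-r_-}-\frac{\lambda\,\alpha^2r_-G_-}{1-\alpha^2r_-^2}\,(r+r_-)\right].
\end{align}
The square bracket is a quadratic polynomial. Both $P$ and $Q$ are then factorized for any $\Lambda$, and the remaining horizons require only a square root.

\subsection{Area, surface gravity and charges}

Let ${\varphi\in[0,2\pi C)}$, where $C$ is the conicity parameter. The horizon is generated by $\partial_t$. Near it, the $t,r$ part of the metric is ${R^2|1+vx|^2(-Q\,\dd t^2+\dd r^2/Q)}$ to leading order, so the surface gravity is ${\frac12Q'(0)}$. The area and the fluxes follow from \eqref{horizon}. We obtain
\begin{equation}
\kappa=\sigma\,,\qquad {\cal A}=4\pi CR^2\,,\qquad
\frac{R}{4\pi}\int\dd\LL[H]=CR\,k\,,\qquad k\equiv\frac{w+\beta v}{1-v^2}\,.
\label{k}
\end{equation}
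Up to orientation, the real and imaginary parts of $CRk$ are the magnetic and electric charges. The neutral black holes are exactly those with ${w=-\beta v}$.

\subsection{Cosmic strings and the balance condition}
\label{sec:strings}

The Killing vector which vanishes on the axis ${x=\pm1}$ spans the kernel of $\omega_1(\pm1)$. From \eqref{om1} and \eqref{con1},
\begin{equation}
\omega_1(1)\wedge\omega_1(-1)=4n\,\dd t\wedge\dd\varphi\,.
\end{equation}
Hence \emph{the two axes have a common generator, so that there is no Misner string, if and only if ${n=0}$}.

Assume that ${n=0}$, and normalize the generator as ${\partial_\varphi+{\rm const}\cdot\partial_t}$. On the axes, its contraction with $\omega_2$ is ${\rho^2/|1\pm v|^2}$, by the first equation \eqref{frame}. The ratio of the circumference to the radius of a small circle around ${x=\pm1}$ is therefore
\begin{equation}
2\pi C\,\frac{|P'(\pm1)|}{2\,|1\pm v|^2}=2\pi C\,\frac{1+a_2\pm a_1}{1+|v|^2\pm2v_1}\,.
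\end{equation}
Both axes are regular if and only if
\begin{equation}
E\equiv a_1(1+|v|^2)-2v_1(1+a_2)=0\,,\qquad C=\frac{1+|v|^2}{1+a_2}\,.
\label{E}
\end{equation}

This condition simplifies when written in terms of the charge $k$. Put ${V=|v|^2}$ and ${X=\re v^2}$, so that ${2v_1^2=V+X}$ and ${|1-v^2|^2=1-2X+V^2}$. Substituting \eqref{aux} and \eqref{solvealpha} with ${n=0}$, we get
\begin{equation*}
(1-X)\,E=2(1+V)\Big(\mu v_1-\re\big[\bar\beta w(1+\ii v_2\bar v)\big]\Big)-2v_1(1-X)\big[1+|\beta|^2-\lambda(2+V)\big]\,.
\end{equation*}
Now insert $\mu$ from \eqref{n} and ${w=(1-v^2)k-\beta v}$. The coefficients of $v_1$, of $v_1|\beta|^2$ and of $-v_1\lambda$ all equal ${-|1-v^2|^2}$. The mixed terms combine by means of ${v_1\bar v-1-\ii v_2\bar v=\bar v^2-1}$. The result is
\begin{equation}
(1-X)\,E=-|1-v^2|^2\,\Big(v_1\big[1-\lambda+|\beta|^2+(1+V)|k|^2\big]+2(1+V)\re(\bar\beta k)\Big)\,.
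\end{equation}
Since ${v^2\ne1}$, \emph{every black hole without strings satisfies}
\begin{equation}
\frac{v_1}{1+|v|^2}\,\Big[1-\lambda+|\beta|^2+(1+|v|^2)\,|k|^2\Big]=-2\re(\bar\beta k)\,.
\label{newton}
\end{equation}
Conversely, for ${\re v^2\ne1}$ the conditions ${n=0}$ and \eqref{newton} imply ${E=0}$.

Equation \eqref{newton} is Newton's law for the black hole, with the Lorentz force on the right-hand side. It generalizes the condition ${\alpha m=eB}$ of \cite{Hong,ADOPV}. For small $v_2,\beta,k$ and ${\lambda=0}$ it determines $v_1$, and \eqref{range} holds. We thus obtain black holes without strings with five metric parameters, namely $R$, $v_2$, $|\beta|$, $|k|$ and $\arg(\bar\beta k)$. The balanced solutions of \cite{Hong,ADOPV} have four.

\subsection{Curvature singularities}
\label{sec:sing}

A naked singularity was found in the extended Kerr and Kerr--Newman black holes in the Bertotti--Robinson field by Zhou et al.\ \cite{Zhou1,Zhou2}. Hong \cite{Hong} located the corresponding ring in his balanced family. We show that this is a general phenomenon. \emph{If ${n=0}$, ${|\alpha|<B}$ and ${\Psi_2\not\equiv0}$, then $\Psi_2$ is unbounded in the stationary region ${Q>0}$ near some point with ${|x|<1}$.} By Sec.~\ref{sec:horizons} there is only one interval with ${Q>0}$, so no horizon hides this point.

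Suppose first that ${\det\chi\ne0}$, and pass to the normal form \eqref{normal}. The condition ${n=0}$ says that ${\dd\eta-p^2\dd\psi}$ has the same kernel on both axes. The axes therefore lie at opposite values of $p$, and the interval between them contains $0$ or $\infty$. The map ${(q,p)\to(1/q,-1/p)}$ preserves the normal form, so we may assume that it contains $0$. Then ${P_0>0}$, and ${c_{00}>0}$ by \eqref{Npos}. From \eqref{disc} and ${c_{20}+c_{02}=0}$,
\begin{equation}
4B^2(Q_0-P_0)=c_{10}^2+c_{01}^2\,,\qquad 4B^2(Q_4-P_4)=c_{12}^2+c_{21}^2\,.
\label{squares}
\end{equation}
Hence ${Q_0>0}$, and the ring ${q=p=0}$ lies in the stationary region. A direct expansion gives
\begin{align}
S[\chi]&=12(Q_0-P_0)+6(Q_1-\ii P_1)\,\bar\chi+2(Q_2+P_2)(q^2-4\ii qp-p^2)\nonumber\\
&\quad+6(P_3-\ii Q_3)\,qp\,\bar\chi+12(P_4-Q_4)\,q^2p^2\,.
\end{align}
If $\Psi_2$ were bounded near the ring, then by \eqref{curv} all terms of degree less than four would vanish. The first term gives ${c_{10}=c_{01}=0}$. Then ${B^2Q_1=-c_{00}c_{21}}$ and ${B^2P_1=c_{00}c_{12}}$, so the second term gives ${c_{12}=c_{21}=0}$. By \eqref{squares} the last term vanishes too, which contradicts ${\Psi_2\not\equiv0}$.

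Suppose next that ${\det\chi=0}$. Then ${\chi=(1+ur)(1+vx)}$, ${u_2v_2=0}$ and ${n=-u_2(1-|v|^2)}$. If $u_2$ were nonzero, $v$ would be real with ${|v|<1}$, and $n$ would not vanish. So $u$ is real, and a M\"obius transformation ${r\to q}$ gives ${\chi=q\,(1+vx)}$. Write ${N=N_0+N_1x+N_2x^2}$ at ${q=0}$. The condition ${\ppair{N}{\rho^2}=0}$ reads ${N_2=v_1N_1-|v|^2N_0}$, whence
\begin{equation}
4B^2Q_0=N_1^2-4N_0N_2=|N_1-2vN_0|^2\ge0\,.
\end{equation}
The only possible multiple root of $Q$ is the horizon, on which ${\chi\ne0}$. Therefore $Q_0$ and $Q_1$ do not both vanish, and ${q=0}$ lies in the closure of the interval ${Q>0}$. Since ${S[\chi]=(1+vx)^2(12Q_0+6Q_1q)+O(q^2)}$, the scalar $\Psi_2$ diverges there at least as fast as $q^{-3}$.

\subsection{Black holes without strings}

We can now prove (III). By assumption ${n=0}$, and both \eqref{E} and \eqref{newton} hold. We will twice use the following remark. If ${v_1=0}$, then \eqref{con1} and ${n=0}$ read ${\re z=u_2v_2}$ and ${u_2=-v_2\re z}$, so that ${\re z=u_2=0}$.

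\emph{The case ${b=0}$.} By \eqref{k} and \eqref{E}, ${\Lambda{\cal A}=12\pi\lambda(1+V)/(1+\lambda V)}$, where the denominator is positive by \eqref{range}. The assumption ${\Lambda{\cal A}<12\pi}$ thus means ${\lambda<1}$, and \eqref{newton} gives ${v_1=0}$. By the remark, ${\alpha=0}$ and $u$ is real. For an expanding solution ${u\ne0}$, and we obtain \eqref{KN} with ${l=0}$. This is the Kerr--Newman--(anti-)de~Sitter metric.

In the other two cases ${b\ne0}$. If ${|\alpha|<B}$, there is a naked singularity by Sec.~\ref{sec:sing}. We may therefore assume ${|\alpha|\ge B}$.

\emph{The case ${b\ne0}$, ${\sigma\ne0}$.} Here ${|a_1|\ge2|\beta|=2\sqrt{a_2}}$, so \eqref{range} requires ${|\beta|<1}$. Put ${\nu=v_1/(1+V)}$. The condition ${E=0}$ reads ${\sigma\alpha=\nu\,(1+|\beta|^2)}$, and hence
\begin{equation}
\frac{|\beta|}{1+|\beta|^2}\le|\nu|\le\frac{|v|}{1+|v|^2}\,.
\label{ineq1}
\end{equation}
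As ${|\beta|<1}$, this gives ${|v|\ge|\beta|}$. On the other hand, \eqref{newton} shows that ${k\ne0}$. Applying the inequality of arithmetic and geometric means to its square bracket, we get
\begin{equation}
\nu^2(1+|v|^2)(1+|\beta|^2)\le|\beta|^2\,.
\end{equation}
With the first inequality \eqref{ineq1}, this gives ${|v|\le|\beta|}$. All the inequalities are therefore equalities, so $v$ is real, ${|k|=1}$ and ${\bar\beta k=-v}$. It follows that ${\sigma\alpha=v}$, ${w=k}$, ${z=0}$ and ${u=0}$. Now ${\chi=1+vx}$, ${P=(1-x^2)\chi^2}$ and ${Q''=2(1-v^2)}$, so that ${S[\chi]=0}$. The metric is conformally flat, which was excluded.

\emph{The case ${b\ne0}$, ${\sigma=0}$.} Here ${E=-2v_1}$, so the remark gives ${\alpha=-\re(\bar bw)}$ with real $u$. Since ${|w|^2=1-|v|^2}$, the inequality ${|\alpha|\ge B}$ forces ${v=0}$, ${z=0}$ and ${|\alpha|=B}$. Then
\begin{equation}
\chi=1+ur\,,\qquad Q=r^2\,,\qquad P=1-x^2\,,\qquad \Omega^2=1-2\alpha rx+\alpha^2r^2\,.
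\end{equation}
Let $\mathbf X$ be the point of Euclidean space with spherical coordinates $(r,\theta,\varphi)$, and let ${\mathbf X_0=(0,0,1/\alpha)}$. The inversion ${\mathbf Y=(\mathbf X-\mathbf X_0)/\Omega^2}$ gives ${\dd\mathbf Y^2=\dd\mathbf X^2/\Omega^4}$, ${|\mathbf Y|=1/(|\alpha|\Omega)}$ and ${|\mathbf Y+\mathbf X_0|=r/\Omega}$. The metric becomes
\begin{equation}
\dd s^2=R^2\big(-U^{-2}\dd t^2+U^2\,\dd\mathbf Y^2\big)\,,\qquad U=\frac{1}{|\mathbf Y+\mathbf X_0|}+\frac{u}{|\alpha|\,|\mathbf Y|}\,.
\label{MP}
\end{equation}
This is the Majumdar--Papapetrou solution with two centers and no constant term in $U$, which is known to belong to the OP class \cite{ADOPV}. It is conformally flat for ${u=0}$. Otherwise we can take ${u>0}$ by \eqref{sym}, and the region outside the two horizons is regular. This completes the proof of (III).

\subsection{Concluding summary}

We have brought the black holes of the Pleba\'nski--Demia\'nski and Ovcharenko--Podolsk\'y classes to the single form \eqref{metric}--\eqref{H}. The main points are the following.

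\begin{itemize}
\item On a compact horizon the conformal factor is a perfect square. Its zero and the two axes fix the angular coordinate, and the remaining conditions on the parameters are linear in $u$ and $\alpha$.

\item Every black hole of the two classes has this form, with constants in the range \eqref{range}. Unless the metric is conformally flat, the constants are unique up to \eqref{sym}. This determines the admissible parameter domain for compact horizons, which was left open in \cite{FT}.

\item For ${\Lambda=0}$, all horizons are explicit for any charge and external field. For ${\Lambda\ne0}$, the same is true once a second horizon is used as a parameter.

\item The area, the surface gravity, the charges and the NUT parameter are given by \eqref{k} and \eqref{n}. The absence of strings requires ${n=0}$ and the balance condition \eqref{newton}.

\item Apart from \eqref{MP}, every non-aligned type~D black hole of the family without strings has a naked singularity in its analytically extended exterior.
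\end{itemize}

These results concern the family $\FF$. Geometric assumptions under which a stationary axisymmetric type~D solution must belong to one of the two classes are given in \cite{OPunique}. We make no claim about type~D solutions outside $\FF$, or about non-compact horizons.

\end{document}
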